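\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vF}{\mathbf F}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bI}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
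\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\Ov}[1]{\overline{#1}}

\title{Absorbing sets and time periodic motion of compressible fluids with a small adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three--dimensional isentropic Navier--Stokes system in a container with a no--slip wall. We prove that all finite energy weak solutions enter a bounded absorbing set, and that a time periodic force admits a time periodic weak solution of any mass. This holds for every bounded force if $\gamma>\frac43$, and for every bounded, time dependent potential force if $\gamma>\frac54$. The classical theory needs $\gamma>\frac53$. Both results follow from a lower bound for the viscous dissipation in terms of the total energy.
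\end{abstract}

\tableofcontents

\section{Introduction}

A viscous gas stirred in a closed vessel should lose energy faster than it gains it, once its energy is large. This is what makes attractors and time periodic motions possible. We examine this principle for a gas of density $\vr$ and velocity $\vu$ in a bounded domain $\Omega\subset R^3$:

\begin{mdframed}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)&=\Div\bS+\vr\vf,\label{i2}\\
\vu|_{\partial\Omega}&=0.\label{i3}
\end{align}
\end{mdframed}

\noindent The pressure and the viscous stress are
\[
p(\vr)=a\vr^\gamma,\qquad \bS=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\bI\Big)+\eta\Div\vu\,\bI .
\]

Global weak solutions were constructed by Lions \cite{Li} for $\gamma\ge\frac95$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. Recently Hong, Peng and Zhu \cite{HPZ} reached $\gamma>\frac43$ on the torus and announced the same range for bounded domains. Liu and Zhang \cite{LZ} reached $\gamma>\frac98$ in $R^3$. These results give no bounds uniform in time for a driven fluid.

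The long time theory covers a much smaller range. Feireisl and Petzeltov\'a \cite{FP} found a bounded absorbing set for $\gamma>\frac53$, and Wang and Wang \cite{WW} treated $\gamma=\frac53$ with small mass. Large time periodic solutions were obtained in \cite{FMPS} for $\gamma\ge\frac95$, and by Cai and Tan \cite{CT} for $\gamma>\frac53$. The adiabatic exponent of a classical gas never exceeds $\frac53$, so all such gases are left out. For heat conducting fluids, periodic solutions were found in \cite{FMNP} under a Robin condition for the temperature. Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} treated a prescribed wall temperature. They reach the monoatomic exponent $\frac53$, and to do so they assume that the force is potential.

Our aim is to remove the barrier $\frac53$ for \eqref{i1}--\eqref{i3}. We reach $\gamma>\frac43$ for arbitrary forces, and $\gamma>\frac54$ for potential forces of the type used in \cite{FGS}.

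The following heuristic picture explains the exponents. A lump of gas with unit mass, radius $r$ and kinetic energy $E$ dissipates energy at the rate $rE$, while the force supplies at most $E^{1/2}$. The bound on the internal energy gives $r\ge E^{-1/(3\gamma-3)}$, and this leads to $\gamma>\frac53$. However, a force of size $r^{2-3\gamma}$ is needed to hold the lump together, and the momentum balance provides only forces of size $E$. Hence $r\ge E^{-1/(3\gamma-2)}$, which leads to $\gamma>\frac43$. A proof has to handle lumps of all masses, including those that slide along the wall, where the friction is not controlled. We use three tools.

\begin{itemize}
\item A \emph{determinant estimate} for plane projections of the time integrated momentum flux. It belongs to Serre's compensated integrability \cite{Se}. Averaging over all projections lets us accommodate a square integrable viscous stress.
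\item A bound for the \emph{normal stress} on arbitrary families of flat space--time boxes near the wall. It allows us to apply the determinant estimate in these boxes with only a small loss.
\item A resulting bound for the \emph{concentration of momentum}, with explicit dependence on the energy.
\end{itemize}

The idea of controlling a Riesz potential of the momentum through projected determinants is due to Liu and Zhang \cite{LZ}. So is the use of such a bound in the pressure estimate and in the compactness argument. Their range of $\gamma$ in $R^3$ is larger than ours. What is new here is the dependence on the energy and the validity up to a no--slip wall, and the long time problem needs both. The radial test functions in Lemma \ref{Ldet} come from the stationary theory \cite{FGSt,PS}.

Section \ref{M} contains the results. Approximate periodic solutions are built in Section \ref{A}. The main work is done in Section \ref{U}, where we obtain the dissipation bound and the absorbing set. In Section \ref{C} we pass to the limit in the approximate solutions.

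\section{Main results}\label{M}

\subsection{Hypotheses}

Throughout, $\Omega\subset R^3$ is a bounded domain of class $C^{2+\nu}$, and $a>0$, $\mu>0$, $\eta\ge0$. The total mass $M>0$ is fixed. The force has the form
\[
\vf=\nabla G+\vg,\qquad G\in W^{1,\infty}((0,\infty)\times\Omega),\quad \vg\in L^\infty((0,\infty)\times\Omega;R^3).
\]
Our main hypothesis is
\begin{equation}\label{H}
\text{either}\quad\gamma>\frac43,\qquad\text{or}\quad\gamma>\frac54\ \text{ and }\ \vg=0 .
\end{equation}
We write $\vm=\vr\vu$ and
\[
E(t)=\int_\Omega\Big(\frac12\vr|\vu|^2+P(\vr)\Big),\qquad P(\vr)=\frac{a\vr^\gamma}{\gamma-1},\qquad \theta_*=\frac{3\gamma-3}{3\gamma-2}.
\]
The symbol $A\lesssim B$ means $A\le CB$, with $C$ independent of the solution.

\subsection{Weak solutions}

Let $J$ be an open interval or the circle $S_T=R/T\mathbb Z$.

\begin{mdframed}
\begin{Definition}[{\bf weak solution}]\label{D}
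A pair $(\vr,\vu)$ is a weak solution on $J$ of mass $M$ if the following holds.
\begin{itemize}
\item {\bf Regularity:} $\vr\ge0$, $\int_\Omega\vr=M$, $E\in L^\infty_{\rm loc}(J)$, $\vu\in L^2_{\rm loc}(J;W^{1,2}_0)$, $\vr\in C_{\rm weak}(J;L^\gamma)$, and $\vm\in C_{\rm weak}(J;L^{2\gamma/(\gamma+1)})$.
\item {\bf Continuity equation:} for $\varphi\in C^1_c(J\times\Ov\Omega)$,
\[
\int_J\int_\Omega b(\vr)(\partial_t\varphi+\vu\cdot\nabla\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\varphi\Div\vu=0,
\]
where $b(z)=z$, or $b\in C^1[0,\infty)$ has a compactly supported derivative.
\item {\bf Momentum equation:} \eqref{i2} holds in $\mathcal D'(J\times\Omega)$.
\item {\bf Energy inequality:} $\frac{d}{dt}E+\int_\Omega\bS:\nabla\vu\le\int_\Omega\vm\cdot\vf$ in $\mathcal D'(J)$.
\end{itemize}
\end{Definition}
\end{mdframed}

\subsection{Statement of the results}

\begin{mdframed}
\begin{Theorem}[{\bf dissipation controls the energy}]\label{T1}
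Let $\gamma>\frac54$, $0<\theta<\theta_*$, and let $\vf$ be bounded. There is a number $R$, depending only on $\theta$, $\Omega$, $a$, $\gamma$, $\mu$, $\eta$, $M$ and $\|\vf\|_\infty$, with the following property. If a weak solution of mass $M$ on $(t_0,t_0+3)$ satisfies $R\le\esssup E\le2\essinf E<\infty$, then
\[
\int_{t_0}^{t_0+3}\int_\Omega|\nabla\vu|^2\ge(\esssup E)^\theta .
\]
\end{Theorem}

\begin{Theorem}[{\bf bounded absorbing set}]\label{T2}
Assume \eqref{H} and let $\theta<\theta_*$. There are constants $E_\infty$ and $C$, depending only on $\theta$ and the data, with the following property. Every weak solution of mass $M$ on $(0,\infty)$ with $\operatorname{ess\,lim\,sup}_{t\to0}E(t)\le E_0$ satisfies
\[
E(t)\le E_\infty\quad\text{for a.a. } t>C(1+E_0)^{1-\theta}.
\]
\end{Theorem}

\begin{Theorem}[{\bf time periodic solutions}]\label{T3}
Assume \eqref{H}, and let $G$ and $\vg$ be $T$--periodic in time. Then for every $M>0$ there is a weak solution on $S_T$ of mass $M$.
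\end{Theorem}
\end{mdframed}

\section{Approximate problem}\label{A}

Fix $\Gamma>\max\{\gamma,6\}$. For $0\le\delta\le1$ put
\[
p_\delta(\vr)=p(\vr)+\delta\vr^\Gamma,\qquad P_\delta(\vr)=P(\vr)+\frac{\delta\vr^\Gamma}{\Gamma-1}.
\]
Weak solutions for the pressure $p_\delta$ are defined as above, with $P_\delta$ in the energy.

\begin{Proposition}\label{PA}
For $0<\delta\le1$ and $\vf\in L^\infty(S_T\times\Omega)$ there is a weak solution on $S_T$ of mass $M$ for the pressure $p_\delta$.
\end{Proposition}

\begin{proof}
We use the scheme of \cite{FNP}, adapted to periodic motion in the manner of \cite{FMPS,FMNP}. We give the steps in which periodicity matters. Constants in this proof may depend on $\delta$.

\emph{Step 1: Galerkin approximation.} Let $\Ov\vr=M/|\Omega|$, $0<\ep<1$, and $\mathcal L\vr=\Delta\vr-\vr+\Ov\vr$. Let $X_N$ be the span of the first $N$ eigenfields of the Dirichlet Laplacian. Given $\mathbf w\in C(S_T;X_N)$, consider
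\begin{align}
\partial_t\vr+\Div(\vr\mathbf w)&=\ep\mathcal L\vr,\qquad\partial_n\vr|_{\partial\Omega}=0,\label{A1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\mathbf w)-\frac\ep2(\mathcal L\vr)\vu-\Div\bS&=\vr\vf-\nabla p_\delta(\vr),\label{A2}
\end{align}
where \eqref{A2} is projected on $X_N$. The period map of \eqref{A1} is a contraction in $L^1$. So \eqref{A1} has a unique periodic solution, which is positive and has mass $M$. Equation \eqref{A2} is then a linear ODE whose homogeneous flow strictly decreases $\int\vr|\vu|^2$. It has a unique periodic solution $\vu=\mathcal T[\mathbf w]$. By linear parabolic theory, $\mathcal T$ is continuous and compact.

If $\vu=\lambda\mathcal T[\vu]$ with $0<\lambda\le1$, then
\begin{multline*}
\frac d{dt}\int_\Omega\Big(\frac12\vr|\vu|^2+\lambda P_\delta\Big)+\int_\Omega\bS:\nabla\vu\\
+\lambda\ep\int_\Omega\Big(P_\delta''|\nabla\vr|^2+(\vr-\Ov\vr)\big(P_\delta'(\vr)-P_\delta'(\Ov\vr)\big)\Big)=\lambda\int_\Omega\vm\cdot\vf .
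\end{multline*}
The last integral is $\lesssim\|\vr\|_\Gamma\|\nabla\vu\|_2$. Integration over $S_T$ therefore gives
\[
\int_{S_T}\big(\|\nabla\vu\|_2^2+\|\vr\|_\Gamma^\Gamma\big)\le C(\ep).
\]
Hence the quantity under the time derivative is bounded at some time. Its derivative is at most a constant times its square root, so it is bounded at all times. The minimum principle for \eqref{A1} gives $\vr\ge c(N,\ep)>0$. Thus $\vu$ is bounded in $C(S_T;X_N)$, and Schaefer's theorem yields a fixed point of $\mathcal T$. Testing \eqref{A1} with $\vr$ and with $\log\vr$ gives
\begin{equation}\label{A3}
\ep\int_{S_T}\int_\Omega|\nabla\vr|^2\le\frac12\int_{S_T}\int_\Omega\vr^2|\Div\vu|,\qquad\int_{S_T}\int_\Omega\vr\Div\vu\le0 .
\end{equation}

\emph{Step 2: $N\to\infty$.} The energy, the dissipation and $\ep\iint P_\delta''|\nabla\vr|^2$ are bounded independently of $N$. These are the bounds used in the Galerkin limit of \cite[Section 2]{FNP}. That limit gives a periodic solution of \eqref{A1}, \eqref{A2} with $\mathbf w=\vu$. It satisfies \eqref{A3} and the energy inequality.

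\emph{Step 3: $\ep\to0$.} Let $\Ov E=1+\esssup E$, so that $\|\vr(t)\|_4\lesssim\Ov E^{1/\Gamma}$. The energy inequality and \eqref{A3} give
\[
\iint|\nabla\vu|^2\lesssim\Ov E^{2/\Gamma},\qquad \ep\iint|\nabla\vr|^2\lesssim\Ov E^{3/\Gamma},\qquad\iint\vr|\vu|^2\lesssim\Ov E^{3/\Gamma}.
\]
Test \eqref{A2} with $\mathcal B[\vr-\Ov\vr]$, where $\mathcal B$ is the Bogovskii operator. Apart from the pressure term, all terms are bounded by a constant times
\[
\int_{S_T}(1+\|\vr\|_4^2)(1+\|\nabla\vu\|_2^2)+\ep(1+\|\vr\|_4)\|\nabla\vr\|_2\|\nabla\vu\|_2\ \lesssim\ \Ov E^{4/\Gamma}.
\]
So $\iint\vr^{\Gamma+1}\lesssim\Ov E^{4/\Gamma}$. By periodicity, $\Ov E\lesssim1+\int_{S_T}E\lesssim\Ov E^{4/\Gamma}$. All these quantities are therefore bounded independently of $\ep$.

Take weak limits $\vr_\ep\rightharpoonup\vr$, $\vu_\ep\rightharpoonup\vu$. The effective viscous flux identity of \cite[Section 3]{FNP} is local in time. It states that, for $\varphi\in C_c^\infty(\Omega)$,
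\[
\lim_{\ep\to0}\iint\varphi\,(\vr_\ep-\vr)\Big(p_\delta(\vr_\ep)-\big(\tfrac43\mu+\eta\big)\Div\vu_\ep\Big)=0 .
\]
Since $\vr\in L^2$, the limit is a renormalized solution \cite{DL}. By periodicity, $\iint\vr\Div\vu=0$. Let $\varphi\nearrow1$ and use the second inequality in \eqref{A3}. As $(p_\delta(y)-p_\delta(z))(y-z)\ge\delta|y-z|^{\Gamma+1}$, we get $\vr_\ep\to\vr$ strongly in $L^1$, hence in $L^\Gamma$. The equations and the energy inequality now pass to the limit.
\end{proof}

\section{Uniform bounds}\label{U}

In this section $\gamma>\frac54$, and $p$ stands for $p_\delta$ with $0\le\delta\le1$. \emph{All constants are independent of $\delta$.} In Sections \ref{Udet}--\ref{Upr}, $(\vr,\vu)$ is a weak solution of mass $M$ on $(0,3)$, and $\cE\ge1$ is a number such that
\begin{equation}\label{U1}
\esssup_{(0,3)}\int_\Omega(\vr|\vu|^2+p)\le\cE,\qquad\cD:=\int_0^3\int_\Omega|\nabla\vu|^2\le\cE .
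\end{equation}
We extend $\vr$ and $\vu$ by zero outside $\Omega$, and write $\ell_r=1+|\log r|$.

Fix a small dyadic number $h_0\le\frac1{16}$ and a function $d\in C^2(\Ov\Omega)$. We require that $d=\dist(\cdot,\partial\Omega)$ where this distance is at most $5h_0$, and that $d\ge5h_0$ elsewhere. Put $\vn=\nabla d$.

\subsection{Determinant estimate}\label{Udet}

Let $\bA$ be a field of symmetric matrices on $R^3$. For $e\in S^2$ and $y\in e^\perp$, put $X_e\bA(y)=\int_R\bA(y+ze)\,dz$. We denote by $\det_e$ the determinant of a quadratic form restricted to the plane $e^\perp$.

\begin{Lemma}\label{Ldet}
Let $\bA,\bB,\vF$ be smooth and supported in a fixed ball. Suppose that $\bA,\bB$ are symmetric, $\bA\ge0$, and $\Div\bA=\Div\bB+\vF$. If $\|\vF\|_1+\|\bB\|_2\le N$ and $\|\bA\|_\infty\le N\ep^{-2}$ for some $\ep\in(0,1)$, then
\[
\int_{S^2}\int_{e^\perp}{\det}_eX_e\bA\ dy\,de\lesssim\ell_\ep N^2 .
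\]
\end{Lemma}

\begin{proof}
Test the equation with $\nabla\phi$, where $\phi=(s^2+|y-y_0|^2)^{1/2}$. We have $|\nabla\phi|\le1$ and $|\nabla^2\phi|\lesssim|y-y_0|^{-1}$. Also $\nabla^2\phi\ge0$ everywhere, and $\nabla^2\phi\ge\bI/(3s)$ on $B(y_0,s)$. Hence $\int_{B(y_0,s)}\tr\bA\lesssim sN$ for all $y_0$ and $s$. In particular $\|\bA\|_1\lesssim N$. Summing over dyadic $s\ge\ep$, and using the $L^\infty$ bound on $B(y_0,\ep)$, we obtain
\[
\mathcal M:=\sup_{y_0}\int\frac{\tr\bA(y)}{|y-y_0|}\,dy\lesssim\ell_\ep N .
\]

The Fourier transform of $X_e\bA$ is the restriction of $\hat\bA$ to $e^\perp$. Write $\omega=\xi/|\xi|$ and $\omega'=e\times\omega$. By Plancherel's theorem,
\[
\int_{e^\perp}{\det}_eX_e\bA=c\int_{e^\perp}\Big(\operatorname{Re}\big(\hat\bA_{\omega\omega}\Ov{\hat\bA_{\omega'\omega'}}\big)-|\hat\bA_{\omega\omega'}|^2\Big)d\xi .
\]
Integrate in $e$ and change the order of integration. This produces the weight $|\xi|^{-1}$ and an integral over the circle $e\perp\xi$. The mean of $\hat\bA_{\omega'\omega'}$ over that circle is $\frac12(\tr\hat\bA-\hat\bA_{\omega\omega})$. Dropping the negative terms, we get
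\[
\int_{S^2}\int_{e^\perp}{\det}_eX_e\bA\le C\operatorname{Re}\int_{R^3}|\xi|^{-1}\hat\bA_{\omega\omega}\,\Ov{\tr\hat\bA}\,d\xi .
\]
By the equation, $\hat\bA_{\omega\omega}=\hat\bB_{\omega\omega}-i|\xi|^{-1}\omega\cdot\hat\vF$. Since $\||\xi|^{-1}\tr\hat\bA\|_2^2\lesssim\mathcal M\|\bA\|_1$, the first term contributes at most $C\|\bB\|_2(\mathcal M\|\bA\|_1)^{1/2}$. The multiplier $\xi/|\xi|^3$ has the kernel $cy/|y|^2$, so the second term contributes at most $C\|\vF\|_1\mathcal M$.
\end{proof}

\subsection{Normal stress near the wall}

We pass to the time $s=\sqrt\cE\,t\in J:=(0,3\sqrt\cE)$ and set
\[
\vv=\vu/\sqrt\cE,\qquad q=p/\cE,\qquad\bT=\vr\vv\otimes\vv+q\bI,\qquad\bV=\bS/\cE .
\]
Then
\begin{gather}
\partial_s\vr+\Div(\vr\vv)=0,\qquad\partial_s(\vr\vv)+\Div\bT=\Div\bV+\vr\vf/\cE,\label{U2}\\
\int_\Omega\tr\bT\le3,\qquad q\ge a\vr^\gamma/\cE,\qquad\int_J\int_\Omega|\bV|^2\lesssim\cE^{-1/2}.\label{U3}
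\end{gather}
Let $J'=(\frac12,3\sqrt\cE-\frac12)$.

\begin{Lemma}\label{Lwall}
Let $h\le h_0$, and let $\mathcal Z$ be a finite subset of $J'\times\partial\Omega$. Let $U$ be the set of points of $J'\times\{\frac h4<d<4h\}$ whose distance from $\mathcal Z$ in $R^4$ is at most $C_1\sqrt h$, where $C_1$ is a fixed constant. Then
\[
\frac1h\iint_U\bT:\vn\otimes\vn\lesssim\ell_h\sqrt\cE\Big(1+\cE^{-1/2}\big(\#\mathcal Z/\sqrt\cE\big)^{1/3}\Big).
\]
\end{Lemma}

\begin{proof}
Passing to a maximal $\sqrt h$--separated subset and enlarging $C_1$, we may assume that $\mathcal Z$ is $\sqrt h$--separated. Let $D$ be the gradient in $(s,x)$. Define
\[
W=1+\sum_{z\in\mathcal Z}\big(h+|(s,x)-z|^2\big)^{-2},\qquad\kappa=W^{-1/2}.
\]
Since $R\times\partial\Omega$ has dimension three, $W\lesssim h^{-2}$. Thus $h\lesssim\kappa\le1$ everywhere, and $\kappa\lesssim h$ on $U$. Moreover $|DW|\lesssim W^{5/4}$ and $|D^2W|\lesssim W^{3/2}$, so
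\[
|D\kappa|^2\lesssim\kappa,\qquad|D^2\kappa|\lesssim1 .
\]

Choose a smooth convex $\Phi$ that vanishes near $0$. We take $\Phi''$ compactly supported in $(0,\infty)$, with $\Phi''\ge1$ on the range of $d/\kappa$ over $U$. Put $\psi=\kappa\Phi(d/\kappa)$. This function vanishes near $\partial\Omega$, and $|D\psi|\lesssim1$. With $\varsigma=d/\kappa$,
\[
D^2\psi=\frac{\Phi''(\varsigma)}\kappa(Dd-\varsigma D\kappa)\otimes(Dd-\varsigma D\kappa)+O(1).
\]
The $4\times4$ matrix $\mathcal A=\begin{pmatrix}\vr&\vr\vv\\ \vr\vv&\bT\end{pmatrix}$ is non--negative. Therefore
\[
\mathcal A:D^2\psi\ge\frac{\Phi''(\varsigma)}{2\kappa}\,\bT:\vn\otimes\vn-C\tr\mathcal A .
\]
Let $\xi\in C_c^\infty(J)$ be a cut--off equal to $1$ on $J'$, with $|\xi'|\lesssim1$. Test the equations \eqref{U2} with $\xi\partial_s\psi$ and $\xi\nabla\psi$, and add them. Since $\int_\Omega\tr\mathcal A\lesssim1$, we get
\[
\frac1h\iint_U\bT:\vn\otimes\vn\lesssim|J|+\|\bV\|_{L^2}\|\nabla^2\psi\|_{L^2(J\times\Omega)} .
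\]

It remains to estimate the Hessian. On the support of $\Phi''(\varsigma)$ we have $d\approx\kappa\gtrsim h$, so there $|\nabla^2\psi|^2\lesssim(d\kappa)^{-1}$. If $x'$ is the boundary point nearest to $x$, then $\kappa(s,x)^{-1}\lesssim\kappa(s,x')^{-1}$. Integrating in the normal direction, we find
\[
\|\nabla^2\psi\|_{L^2}^2\lesssim|J|+\ell_h\int_{J\times\partial\Omega}W^{1/2}.
\]
Split each summand of $W$ according to whether $|(s,x')-z|$ is smaller or larger than a number $b$. For the near parts use subadditivity of the square root. For the far parts use the Cauchy--Schwarz inequality. This gives
\[
\int_{J\times\partial\Omega}W^{1/2}\lesssim|J|+b\,\#\mathcal Z+\big(|J|\,\#\mathcal Z/b\big)^{1/2}.
\]
Take $b=(|J|/\#\mathcal Z)^{1/3}$ and use \eqref{U3}.
\end{proof}

\subsection{Concentration of momentum}

Fix a large constant $K=K(\Omega)$. For dyadic $r\le1$, let $\mathcal Q_r$ be the family of dyadic cubes $Q\subset\Omega$ of side $r$ with $\dist(Q,\partial\Omega)\ge Kr$. Define
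\[
Y_r(t)=\frac1r\sum_{Q\in\mathcal Q_r}\Big(\int_Q|\vm|\Big)^2 .
\]
Let $Y_r^h$ be the part of this sum with $\dist(Q,\partial\Omega)\ge h$. Finally, put
\[
r_*=\cE^{-\frac1{3\gamma-2}}=\cE^{\theta_*-1},\qquad\alpha=\frac{4\gamma-5}{2\gamma+1}\in(0,2),\qquad\omega_r=\min\Big\{\frac1r,\ \frac1{r_*}\Big(\frac r{r_*}\Big)^\alpha\Big\}.
\]
The restriction $\gamma>\frac54$ is exactly the condition $\alpha>0$.

\begin{Proposition}\label{PY}
Let $r\le1$ be dyadic.
\begin{enumerate}
\item[(i)] For every $\Lambda\ge1$ there is a set $B\subset(1,2)$ such that
\[
|B|\lesssim\ell_r^2/\Lambda,\qquad\int_{(1,2)\setminus B}Y_r\,dt\lesssim\Lambda^2\ell_r^2\,\cE\omega_r .
\]
\item[(ii)] For every $h>0$, $\int_1^2Y_r^h\,dt\le C(h)\,\ell_r\,\cE\omega_r$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The Cauchy--Schwarz inequality gives $Y_r\le M\cE/r$. This settles the case $r\ge r_*$. Let $r<r_*$. We use the variables of \eqref{U2} and set
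\[
\fm=r\omega_r=\big(\cE r^{3\gamma-2}\big)^{\frac2{2\gamma+1}}\le1,\qquad c_r^2=\cE^{-1}(\fm/r^3)^{\gamma-1}=r\fm^{-3/2}.
\]
Since $\alpha<2$, we have $\fm\ge r^3$. Consequently
\begin{equation}\label{U4}
c_r\ge\max\{\sqrt r,\ \cE^{-1/2}\}.
\end{equation}

\emph{Step 1: a single cube.} Let $I\subset J'$ be an interval of length $\tau\gtrsim r/c_r$. Let $Q^*$ be the concentric triple of $Q$, and put
\[
X_Q=\Big(\int_I\int_{Q^*}q\Big)\Big(\int_I\int_{Q^*}\tr\bT\Big).
\]
We claim that
\begin{equation}\label{U5}
\frac1r\int_I\Big(\int_Q\vr|\vv|\Big)^2\lesssim\omega_r\Big(\int_I\int_Q\vr|\vv|^2+\frac{X_Q}{r^2}\Big).
\end{equation}
The times with $\int_Q\vr\le\fm$ are accounted for by the first term on the right.

Let $H=\{s\in I:\int_{Q^*}\vr>\fm/2\}$. For $s\in H$, Jensen's inequality gives $\int_{Q^*}q\gtrsim c_r^2\int_{Q^*}\vr$. Hence, using the Cauchy--Schwarz inequality for the second bound,
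\begin{equation}\label{U6}
\int_H\int_{Q^*}\vr\lesssim c_r^{-2}X_Q^{1/2},\qquad\int_H\int_{Q^*}\vr|\vv|\lesssim c_r^{-1}X_Q^{1/2}.
\end{equation}
Take a cut--off $\chi$ supported in $Q^*$ and equal to $1$ on $Q$, with $|\nabla\chi|\lesssim1/r$. The function $(\int\chi\vr-\fm/2)_+$ vanishes outside $H$. The continuity equation bounds its derivative by $Cr^{-1}1_H\int_{Q^*}\vr|\vv|$. Its supremum is at most its mean plus its total variation, so
\[
\sup_I\Big(\int\chi\vr-\frac\fm2\Big)_+\lesssim\Big(\frac1{\tau c_r^2}+\frac1{rc_r}\Big)X_Q^{1/2}\lesssim\frac{X_Q^{1/2}}{rc_r}.
\]
At the times with $\int_Q\vr>\fm$ we therefore have
\[
\int_Q\vr|\vv|\le\Big(\int_Q\vr\Big)^{1/2}\le\fm^{-1/2}\int_Q\vr\lesssim\frac{X_Q^{1/2}}{\fm^{1/2}rc_r}.
\]
Multiply this by the second bound in \eqref{U6}. Since $\fm^{-1/2}c_r^{-2}=\omega_r$, we obtain \eqref{U5}.

\emph{Step 2: boxes in a boundary layer.} Fix a dyadic $h\le h_0$, and consider the cubes of $\mathcal Q_r$ with $h\le\dist(Q,\partial\Omega)<2h$. Define
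\[
\Pi=\max\{1,(\cE h)^{-1/3}\},\qquad L=(h/\Pi)^{1/2},\qquad\tau=L/\Pi .
\]
Then
\begin{equation}\label{U7}
h\le L\le\sqrt h,\qquad\Pi^2h\le1,\qquad\cE^{-1/2}\Pi^{-3}\le\tau\le\sqrt h .
\end{equation}
Moreover $\tau=\sqrt h$ if $\Pi=1$, and $\tau=h\sqrt\cE$ if $\Pi>1$. In both cases \eqref{U4} gives $\tau\ge r/c_r$.

Cover $(\sqrt\cE,2\sqrt\cE)$ by consecutive intervals $I$ of length $\tau$. Their concentric doubles $I^*$ lie in $J'$.

Let $c_0=c_0(\Omega)$ be small, and let $\{x_j\}$ be a maximal $(c_0L/10)$--separated subset of $\partial\Omega$. At $x_j$ take an orthonormal frame whose third vector is $\vn_j=\vn(x_j)$. In this frame put $A=\operatorname{diag}(L,L,h)$ and
\[
\mathcal B_j=x_j+A\big\{|y_1|,|y_2|<c_0,\ \tfrac12<y_3<3\big\}.
\]
These boxes have bounded overlap, and $|\vn-\vn_j|\lesssim L$ on $\mathcal B_j$. Since $L^2\le h$, they lie in $\{\frac h4<d<4h\}$. If $h_0$ is small and $K$ is large, every $Q^*$ of the layer lies in an inner box
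\[
x_j+A\big\{|y_1|,|y_2|<c_0/2,\ \tfrac34<y_3<\tfrac52\big\}.
\]
We assign $Q$ to one such index $j$. For each $I$ set
\[
N_j=\frac1h\int_{I^*}\int_{\mathcal B_j}\bT:\vn\otimes\vn,\qquad Z_j=\frac{N_j}\Pi+\int_{I^*}\int_{\mathcal B_j}\big(\Pi^2\vr+\tr\bT\big).
\]

\emph{Step 3: the determinant estimate in a box.} We claim that
\begin{equation}\label{U8}
\sum_{Q\text{ assigned to }j}\frac{X_Q}{r^2}\lesssim\ell_r\Big(\frac{Z_j^2}\tau+\int_{I^*}\int_{\mathcal B_j}|\bV|^2\Big).
\end{equation}
Let $\xi\in C_c^\infty(I^*)$ be a cut--off equal to $1$ on $I$, with $|\xi'|\lesssim1/\tau$. Multiply the momentum equation by $\xi$ and integrate in time. Then mollify in $x$ at a scale $Cr$, with a non--negative kernel that is $\gtrsim r^{-3}$ on $Q-Q^*$. We obtain
\[
\Div\Ov\bT=\Div\Ov\bV+\Ov\vF,
\]
where $\Ov\vF$ is the mollification of $\int(\xi'\vr\vv+\xi\vr\vf/\cE)\,ds$. By construction,
\begin{equation}\label{U9}
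\Ov\bT\gtrsim r^{-3}\,\bT_Q\ \text{ on }Q,\qquad\bT_Q:=\int_I\int_{Q^*}\bT .
\end{equation}

Change variables by $x=x_j+Ay$. Let $\chi(y)$ be a fixed cut--off, compactly supported in the rescaled box and equal to $1$ on the inner box. For $K$ large, the values of the mollified fields on its support involve only $\mathcal B_j$. Put
\[
\bA=\chi L^2(\det A)A^{-1}\Ov\bT A^{-1},\qquad\bB=\chi L^2(\det A)A^{-1}\Ov\bV A^{-1}.
\]
Then $\Div_y\bA=\Div_y\bB+\vF$. Here $\vF$ consists of $\chi L^2(\det A)A^{-1}\Ov\vF$ and of terms containing $\nabla\chi$.

We estimate these fields. We have $(L/h)^2=1/(\Pi h)$ and $\bT:\vn_j\otimes\vn_j\lesssim\bT:\vn\otimes\vn+L^2\tr\bT$. Hence
\[
\int_{I^*}\int_{\mathcal B_j}\big(\tr\bT+(L/h)^2\,\bT:\vn_j\otimes\vn_j\big)\lesssim Z_j .
\]
This bounds the $L^1$ norm of the rescaled stress by $CZ_j$, and gives $\|\bA\|_\infty\lesssim r^{-3}Z_j$. The tangential and the normal components of $L^2A^{-1}\xi'\vr\vv$ are bounded, up to a constant, by
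\[
\frac L\tau\vr|\vv|\le\Pi^2\vr+\vr|\vv|^2,\qquad\frac{L^2}{h\tau}\vr|\vv\cdot\vn_j|=\Pi\frac Lh\vr|\vv\cdot\vn_j|\le\Pi^2\vr+\Big(\frac Lh\Big)^2\vr|\vv\cdot\vn_j|^2 .
\]
The body force contributes at most $C\iint\vr$. Finally, the rescaled viscous stress has $L^2(dy)$ norm at most $CL^3h^{-3/2}\|\Ov\bV\|_{L^2(dx)}$, and $L^3h^{-3/2}\le1$. So Lemma \ref{Ldet} applies with $\ep=r^{3/2}$ and
\[
N=C\big(Z_j+\tau^{1/2}\|\bV\|_{L^2(I^*\times\mathcal B_j)}\big).
\]

We now bound the left--hand side of Lemma \ref{Ldet} from below. The rescaled cubes $\tilde Q$ are disjoint, and each plane projection of $\tilde Q$ has area $\lesssim r^2/(Lh)$. Therefore
\[
\int_{e^\perp}(X_e1_{\tilde Q})^2\gtrsim|\tilde Q|^2Lh/r^2 .
\]
By \eqref{U9}, $\bA\gtrsim|\tilde Q|^{-1}\tilde\bT_Q$ on $\tilde Q$, where $\tilde\bT_Q=L^2A^{-1}\bT_QA^{-1}$. The determinant is superadditive on non--negative $2\times2$ matrices. Hence
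\[
\int_{S^2}\int_{e^\perp}{\det}_eX_e\bA\gtrsim\frac{Lh}{r^2}\sum_Q\int_{S^2}{\det}_e\tilde\bT_Q\,de .
\]
The last integral is a fixed multiple of the sum of the principal $2\times2$ minors of $\tilde\bT_Q$. Its minors with indices $(1,3)$ and $(2,3)$ are $(L/h)^2$ times those of $\bT_Q$. Now $\bT_Q$ is the sum of a non--negative matrix and $(\int_I\int_{Q^*}q)\bI$. So the sum of these two minors of $\bT_Q$ is $\gtrsim X_Q$. Since $Lh(L/h)^2=\tau$, we arrive at \eqref{U8}.

\emph{Step 4: summation in the layer.} Put $N(I)=(\sum_jN_j^2)^{1/2}$. We first show that
\begin{equation}\label{U10}
\sum_jZ_j^2\lesssim\tau^2+\Pi^{-2}N(I)^2 .
\end{equation}
The terms containing $\tr\bT$ have sum $\lesssim\tau$. If $\Pi=1$, so do the terms containing $\vr$. If $\Pi>1$, use $\vr\le1+\cE q/a$, $q\le\bT:\vn\otimes\vn$ and $\cE h=\Pi^{-3}$ to get
\[
\Pi^2\int_{I^*}\int_{\mathcal B_j}\vr\lesssim\Pi^2\tau|\mathcal B_j|+N_j/\Pi .
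\]
As $\Pi^2\sum_j|\mathcal B_j|\lesssim\Pi^2h\le1$, this proves \eqref{U10}.

Let $S_k(I)$ be the sum of the $k$ largest numbers $N_j$ that belong to $I$. For all $I$ together, the corresponding sets $I^*\times\mathcal B_j$ number at most $Ck\sqrt\cE/\tau$. They have bounded overlap and diameter $\lesssim\sqrt h$. Lemma \ref{Lwall} and \eqref{U7} give
\[
\sum_IS_k(I)\lesssim\ell_r\sqrt\cE\big(1+\cE^{-1/2}(k/\tau)^{1/3}\big)\lesssim\ell_r\sqrt\cE\,\Pi k^{1/3}.
\]
Arranging the $N_j$ in decreasing order shows that $N(I)\le\sum_{k=1,2,4,\dots}k^{-1/2}S_k(I)$. Thus
\[
\sum_IN(I)\lesssim\ell_r\sqrt\cE\,\Pi .
\]
Discard the intervals with $N(I)>\Lambda\Pi\tau$. Their total length is $\lesssim\ell_r\sqrt\cE/\Lambda$. On each of the others, \eqref{U5}, \eqref{U8} and \eqref{U10} give
\[
\frac1r\sum_{Q\text{ in the layer}}\int_I\Big(\int_Q\vr|\vv|\Big)^2\lesssim\ell_r\omega_r\Big(\Lambda^2\tau+\int_{I^*}\int_\Omega|\bV|^2\Big).
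\]
The sum of these bounds over $I$ is $\lesssim\Lambda^2\ell_r\omega_r\sqrt\cE$. Return to the variables $t$ and $\vu$. The layer then contributes at most $C\Lambda^2\ell_r\cE\omega_r$ to $\int Y_r\,dt$, outside a set of measure $\lesssim\ell_r/\Lambda$. There are at most $C\ell_r$ non--empty layers. So (i) follows from (ii) with $h=h_0$.

\emph{Step 5: the interior.} If $r\ge h/K$, then (ii) follows from $Y_r\le M\cE/r$ and $\omega_r\ge r^\alpha$. Otherwise, cover the relevant cubes $Q^*$ by finitely many boxes with equal sides of order $h$, compactly contained in $\Omega$. Repeat Step 3 in these boxes with $A=\bI$ and $\tau=\frac14$. Now $N\le C(h)(1+\|\bV\|_{L^2(I^*\times\Omega)})$ for \emph{every} $I$, so no interval has to be discarded. Together with \eqref{U5}, this gives (ii).
\end{proof}

\subsection{Kinetic energy}

For $x\in\Omega$ consider the chain of cubes of $\bigcup_r\mathcal Q_r$ that contain $x$. On the largest of them, $d$ is comparable with the side length. Poincar\'e's inequality along the chain gives
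\[
|\vu(x)|\lesssim\sum_r\ \sum_{x\in Q\in\mathcal Q_r}r^{-2}\int_Q\Big(|\nabla\vu|+\frac{|\vu|}d\Big)\quad\text{for a.a. }x .
\]
Multiply by $|\vm(x)|$ and integrate. The inequalities of Cauchy--Schwarz and Hardy yield
\[
\int_{\{d<h\}}\vr|\vu|^2\lesssim\|\nabla\vu\|_2\sum_{r\le h}Y_r^{1/2}\qquad\text{for every }h>0 .
\]
Apply Proposition \ref{PY}(i) with $\Lambda=(\cE/r)^\ep$, where $0<\ep<\alpha/4$. On the exceptional set of each scale use \eqref{U1}. We obtain
\begin{equation}\label{K1}
\int_1^2\int_{\{d<h\}}\vr|\vu|^2\lesssim\sum_{r\le h}\Big(\cE^{1-\ep}r^\ep\ell_r^2+(\cD\cE\omega_r)^{1/2}(\cE/r)^\ep\ell_r\Big).
\end{equation}
For fixed $\cE$, the right--hand side tends to $0$ as $h\to0$. Summing over all scales gives
\begin{equation}\label{K2}
\int_1^2\int_\Omega\vr|\vu|^2\lesssim\cE^{1-\ep}+\cE^{3\ep}\big(\cD\,\cE^{2-\theta_*}\big)^{1/2}.
\end{equation}

\subsection{Pressure estimates}\label{Upr}

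Fix a cut--off $0\le\xi\in C_c^\infty(1,2)$. Test \eqref{i2} with $\xi\phi(d/h)\vn$, where $h\le h_0$. Here $\phi$ is smooth and non--decreasing, $\phi(z)=z$ on $[0,1]$, and $\phi$ is constant on $[2,\infty)$. This Lipschitz field vanishes on $\partial\Omega$, and it is admissible by approximation. Its gradient is $\xi h^{-1}\phi'\,\vn\otimes\vn+O(1)$. Therefore
\begin{equation}\label{P1}
\int_1^2\xi\int_{\{d<h\}}p\lesssim h\cE+(h\cD)^{1/2}.
\end{equation}

In the interior we follow the scheme of \cite[Section 2]{LZ}, with pointwise bounds in place of Sobolev dualities. Let $I_s$ denote the Riesz potential of order $s$, and let $0<\sigma<\min\{\frac\alpha2,\frac13\}$. Put
\[
Z_h=\big\|I_{1-\sigma}(1_{\{d>h\}}|\vm|)\big\|_{L^2((1,2)\times R^3)} .
\]
We have $\|I_{1-\sigma}F\|_2^2=c\iint F(x)F(y)|x-y|^{-1-2\sigma}$. Decompose dyadically in $|x-y|$ and use Proposition \ref{PY}(ii). This gives
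\begin{equation}\label{P2}
Z_h^2\le C(h)\,\cE\Big(1+\sum_rr^{-2\sigma}\ell_r\omega_r\Big)\le C(h)\,\cE r_*^{-1-3\sigma}.
\end{equation}

We also need the inequality
\begin{equation}\label{P3}
\int\frac{|\vu(x)-\vu(y)|}{|x-y|^3}|w(y)|\,dy\lesssim\|w\|_{3/\sigma}\,I_{1-\sigma}|\nabla\vu|(x).
\end{equation}
To prove it, note that the $L^{3/2}$ mean of $|\vu-\vu(x)|$ over $B(x,s)$ is at most $C\int_{B(x,s)}|\nabla\vu(z)||x-z|^{-2}dz$. This follows from the Sobolev--Poincar\'e inequality. By H\"older's inequality, the shell $s/2<|x-y|<s$ contributes at most $Cs^{-\sigma}\|w\|_{3/\sigma}$ times this integral. Summing over dyadic $s$ gives \eqref{P3}.

Let $\cR=\nabla^2\Delta^{-1}$ on $R^3$, and write $[\vu,\cR]w=(\cR w)\vu-\cR(w\vu)$. Let $\zeta\in C_c^\infty((1,2)\times\{d>h\})$. Suppose that $w\in L^\infty$ and $\Sigma\in L^2$ vanish near $\partial\Omega$ and outside $\Omega$, and that
\[
\partial_tw+\Div(w\vu)=\Sigma .
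\]
Testing \eqref{i2} with $\zeta\nabla\Delta^{-1}w$ gives
\begin{multline}\label{P4}
\iint\zeta\,(pw-\bS:\cR w)=-\iint\zeta\,\vm\cdot\big([\vu,\cR]w+\nabla\Delta^{-1}\Sigma\big)\\
-\iint\big(\vm\,\partial_t\zeta+(\vm\otimes\vu+p\bI-\bS)\nabla\zeta+\zeta\vr\vf\big)\cdot\nabla\Delta^{-1}w .
\end{multline}
To justify this, replace $\Delta^{-1}$ by its composition with a spatial mollifier. The regularized kernels of $\cR$ are uniformly $O(|x-y|^{-3})$. So the commutators are dominated by the left--hand side of \eqref{P3}, which is integrable against $|\zeta\vm|$ because $Z_h<\infty$. The term containing $\Sigma$ is dominated by $|\zeta\vm|\,I_1|\Sigma|$, and $I_1=I_{1-\sigma}I_\sigma$. Dominated convergence then gives \eqref{P4}. This argument uses only $p\in L^1$, and not the pressure law.

Take $\beta=\sigma/3$ and $w=\chi b(\vr)$, where $\chi\in C_c^\infty(\Omega)$ is a cut--off equal to $1$ near the support of $\zeta\ge0$. Let $b$ run through bounded functions, admissible in Definition \ref{D}, that increase to $(1+z)^\beta$ and satisfy $|b|+z|b'|\lesssim(1+z)^\beta$. Then
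\[
\Sigma=\chi(b-\vr b')\Div\vu+b\,\vu\cdot\nabla\chi .
\]
Conservation of mass gives $\|w\|_{3/\sigma}\lesssim1$. Consequently $\|\nabla\Delta^{-1}w\|_\infty+\|\cR w\|_2\lesssim1$. Similarly, the Hardy--Littlewood--Sobolev inequality gives $\|I_\sigma|\Sigma|\|_2\lesssim\|\nabla\vu\|_2$. We conclude from \eqref{P3} and \eqref{P4} that
\begin{equation}\label{P5}
\iint\zeta\,p\,(1+\vr)^\beta\le C(\zeta)\big(\cE+Z_h\cD^{1/2}\big).
\end{equation}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

We prove both theorems for the pressure $p_\delta$, uniformly in $0\le\delta\le1$.

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose the statement fails. After a shift in time, we have a sequence of solutions satisfying \eqref{U1} with
\[
\cE\to\infty,\qquad\cD\le\cE^\theta,\qquad\int_\Omega(\vr|\vu|^2+p)\gtrsim\cE\ \text{ a.e. in }(0,3).
\]
Choose $\ep$ and $\sigma$ small in terms of $\theta_*-\theta$. By \eqref{K2}, $\int_1^2\int_\Omega\vr|\vu|^2=o(\cE)$. By \eqref{P2},
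\[
Z_h^2\cD\le C(h)\,\cE^{1+(1-\theta_*)(1+3\sigma)+\theta}\le C(h)\,\cE^2 .
\]
Let $k>1$. We use \eqref{P1} near the wall. Away from the wall we use \eqref{P5} where $\vr>k$, and the bound $p\le C(k)$ where $\vr\le k$. This gives
\[
\limsup\frac1\cE\int_1^2\xi\int_\Omega p\lesssim h+C(h)k^{-\beta}.
\]
Let $k\to\infty$ and then $h\to0$. We find $\int_1^2\xi\int_\Omega(\vr|\vu|^2+p)=o(\cE)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\mathfrak E=E-\int_\Omega\vr G+M\|G\|_\infty+1$, so that $E+1\le\mathfrak E\le E+C$. The continuity equation gives
\[
\frac d{dt}\int_\Omega\vr G=\int_\Omega(\vr\,\partial_tG+\vm\cdot\nabla G).
\]
Hence
\begin{equation}\label{E1}
\frac{d}{dt}\mathfrak E+\mu\|\nabla\vu\|_2^2\le C\mathfrak E^{\theta_0},
\end{equation}
where $\theta_0=\frac12$ in general, and $\theta_0=0$ if $\vg=0$. Hypothesis \eqref{H} says precisely that $\gamma>\frac54$ and $\theta_0<\theta_*$. We may increase $\theta$, and we choose $\theta'$ so that $\theta_0<\theta<\theta'<\theta_*$. We use the right continuous representative of $\mathfrak E$.

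We claim that, for $R_1$ large enough,
\begin{equation}\label{E2}
\mathfrak E(t)\ge R_1\quad\Longrightarrow\quad\mathfrak E(t+3)\le\mathfrak E(t)-\mathfrak E(t)^\theta .
\end{equation}
Suppose the conclusion fails at some $t$. By \eqref{E1}, $\sqrt{\mathfrak E}$ grows at most at a constant rate. So $E/\mathfrak E(t)$ is uniformly close to $1$ on $(t,t+3)$. Theorem \ref{T1} with the exponent $\theta'$, together with \eqref{E1}, gives
\[
\mathfrak E(t+3)\le\mathfrak E(t)+C\mathfrak E(t)^{\theta_0}-\frac\mu2\mathfrak E(t)^{\theta'} .
\]
For large $R_1$ this implies the conclusion of \eqref{E2}, a contradiction.

By \eqref{E2}, the sequence $\mathfrak E(3n)$ drops below $R_1$ after at most $C(1+E_0)^{1-\theta}$ steps. From then on, \eqref{E1} and \eqref{E2} keep $\mathfrak E$ below $(\sqrt{R_1}+C)^2$.
\end{proof}

\section{Convergence}\label{C}

We now prove Theorem \ref{T3}. Let $(\vr_n,\vu_n)$ be the periodic solutions of Proposition \ref{PA} with $\delta_n\to0$. A periodic solution that enters the absorbing set is always in it. So the energies are uniformly bounded, and by the energy inequality so are the dissipations. Thus \eqref{U1} holds on every interval of length $3$ with a single constant $\cE$. The estimates \eqref{K1}, \eqref{P1}, \eqref{P2} and \eqref{P5} hold uniformly in $n$ and for all shifts in time.

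Along a subsequence, $\vr_n\to\vr$ and $\vm_n\to\vm$ in the $C_{\rm weak}$ spaces of Definition \ref{D}, and $\vu_n\rightharpoonup\vu$ in $L^2(S_T;W_0^{1,2})$. Since $\gamma>\frac65$, the space $L^\gamma$ embeds compactly in $W^{-1,2}$. Hence $\vm=\vr\vu$. The bound \eqref{P2} is inherited by $\vm$. Below, a bar denotes a weak limit.

\subsection{Convective term and pressure}

Let $\vu_n^s$ be the spatial mollification of $\vu_n$ at the scale $s$. By \eqref{P3}, $|\vu_n-\vu_n^s|\lesssim s^\sigma I_{1-\sigma}|\nabla\vu_n|$. So, by \eqref{P2}, $\vm_n\otimes(\vu_n-\vu_n^s)$ is $O(s^\sigma)$ in $L^1_{\rm loc}(S_T\times\Omega)$, uniformly in $n$. The same holds for the limit fields. For fixed $s$ we have $\vm_n\otimes\vu_n^s\to\vm\otimes\vu^s$ in distributions. Hence
\begin{equation}\label{C1}
\vm_n\otimes\vu_n\to\vm\otimes\vu\quad\text{in }\mathcal D'(S_T\times\Omega).
\end{equation}
By \eqref{P5}, the functions $\vr_n^\gamma$ are locally equi--integrable, and $\delta_n\vr_n^\Gamma\to0$ in $L^1_{\rm loc}$. The limit therefore satisfies \eqref{i1} and \eqref{i2} with the pressure $a\Ov{\vr^\gamma}$.

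\subsection{Strong convergence of the density}

Let $b_k(z)=kb_1(z/k)$, where $b_1$ is smooth and concave, $b_1(z)=z$ on $[0,1]$, and $b_1=2$ on $[3,\infty)$. Write \eqref{P4} for $w_n=\chi b_k(\vr_n)$. Write it also for the limit equations, with $w=\chi\Ov{b_k(\vr)}$ and $\Sigma=\Ov{\Sigma_n}$. We check that the right--hand sides converge.

We have $w_n\to w$ in $C_{\rm weak}(S_T;L^q)$ for every finite $q$. So $\nabla\Delta^{-1}w_n$ converges uniformly, and the last integral in \eqref{P4} converges. In the other integral, split the kernels of $\cR$ and $\nabla\Delta^{-1}$ smoothly at $|x-y|=s$. By \eqref{P2} and \eqref{P3}, the near parts are $O(s^\sigma)$ uniformly in $n$. The far parts have smooth kernels. They converge by \eqref{C1} and the convergence of $\vm_n$ and $w_n$ in $C_{\rm weak}$.

On the left--hand side, integrate by parts. The integral of $\zeta\bS_n:\cR w_n$ equals that of $(\frac43\mu+\eta)\zeta w_n\Div\vu_n$, up to products of $\vu_n$ with $w_n$ and $\cR w_n$. These products converge. We obtain the effective viscous flux identity
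\[
a\Big(\Ov{\vr^\gamma b_k(\vr)}-\Ov{\vr^\gamma}\;\Ov{b_k(\vr)}\Big)=\Big(\frac43\mu+\eta\Big)\Big(\Ov{b_k(\vr)\Div\vu}-\Ov{b_k(\vr)}\Div\vu\Big)\quad\text{a.e.}
\]

We have $(y^\gamma-z^\gamma)(b_k(y)-b_k(z))\ge|b_k(y)-b_k(z)|^{\gamma+1}$. Convexity gives $\Ov{\vr^\gamma}\ge\vr^\gamma$ and $\Ov{b_k(\vr)}\le b_k(\vr)$. Therefore, along a subsequence,
\begin{equation}\label{C2}
O_k:=\lim_n\iint|b_k(\vr_n)-b_k(\vr)|^{\gamma+1}\lesssim\iint\Big(\Ov{b_k(\vr)\Div\vu}-\Ov{b_k(\vr)}\Div\vu\Big),
\end{equation}
where the integrals are over $S_T\times\Omega$. The right--hand side is $\lesssim O_k^{1/(\gamma+1)}$. Hence $\sup_kO_k<\infty$.

We use the following result of Feireisl, see \cite[Lemma 3.8]{FN}. Suppose that renormalized solutions of the continuity equation converge weakly, the densities in $L^1$ and the velocities in $L^2W^{1,2}$. If $\sup_k\limsup_n\|b_k(\vr_n)-b_k(\vr)\|_{L^q}$ is finite for some $q>2$, then the limit is a renormalized solution. We apply it, with $q=\gamma+1$, to the fields extended by zero.

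Every periodic renormalized solution satisfies $\iint b_k(\vr)\Div\vu=0$. Indeed, take $\varphi=1$ in Definition \ref{D} and let $zb'-b$ approximate $b_k$. We apply this both to $(\vr_n,\vu_n)$ and to $(\vr,\vu)$. Then \eqref{C2} becomes
\[
O_k\lesssim\iint\big(b_k(\vr)-\Ov{b_k(\vr)}\big)\Div\vu .
\]
The difference in brackets is $O(k^{1-\gamma})$ in $L^1$ and bounded in $L^{\gamma+1}$. So it tends to $0$ in $L^2$, and $O_k\to0$. It follows that $\vr_n\to\vr$ in $L^1$. In particular $\Ov{\vr^\gamma}=\vr^\gamma$.

\subsection{Energy inequality}

We have shown that the energy densities converge in $\mathcal D'(S_T\times\Omega)$. By \eqref{K1} and \eqref{P1}, their integrals over $S_T\times\{d<h\}$ tend to $0$ as $h\to0$, uniformly in $n$. So the total energies converge in $\mathcal D'(S_T)$. The work of the force converges, and the dissipation is weakly lower semicontinuous. The energy inequality therefore holds in the limit, and Theorem \ref{T3} is proved. \qed

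\section{Concluding remarks}

Theorem \ref{T2} covers diatomic gases ($\gamma=\frac75$) under arbitrary forces. Under potential forces it also covers the polyatomic values $\frac43$ and $\frac97$.

We do not claim that the two thresholds are optimal. The value $\frac43$ comes from a single lump that carries the whole mass. The value $\frac54$ comes from lumps of vanishing mass, through the condition $\alpha>0$. In view of \cite{LZ}, it is natural to ask whether $\frac54$ can be replaced by $\frac98$ in Theorem \ref{T1}.

We have not treated heat conduction. Proposition \ref{PY} uses only the balance of mass and momentum, the lower bound $p\ge a\vr^\gamma$, and the $L^2$ bound for $\bS$. With the temperature dependent viscosities of \cite{FGS}, the stress lies only in $L^q$ for some $q<2$. Lemmas \ref{Ldet} and \ref{Lwall} would then have to be modified.

\end{document}
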